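# An exact compressibility sum rule with positive pair correlations in a one dimensional electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local field correction for a quantum wire with no adjustable parameter. We prove that its self-consistency equations have exactly one solution, for every wire width and over the whole density range. This solution satisfies the compressibility sum rule exactly, obeys $G(\infty)=1-g(0)$, and has a strictly positive pair correlation function. It reproduces the exchange compressibility and the leading correlation energy at high density, and the leading Wigner lattice energy at low density. The STLS and SSTL approximations violate the sum rule already at first order in the interaction.

Keywords: Quantum wires; Local field correction; Compressibility sum rule

## 1 Introduction

Short range correlations in an electron gas are commonly added to the random phase approximation (RPA) through a static local field correction $G(q)$. Three conditions serve as tests of such a theory. The compressibility obtained from the dielectric function must equal the one obtained from the energy. Kimball's relation $G(\infty)=1-g(0)$ must hold [1]. The pair correlation function $g(x)$ must not be negative.

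Tas and Tomak [2] applied these tests numerically to a quantum wire, using the STLS [3] and SSTL [4] approximations. SSTL failed the compressibility sum rule badly and gave a negative $g(x)$ at low density. STLS came closer to the sum rule.

Calmels and Gold [5] fixed the coefficients of an analytic $G(q)$ for wires numerically from sum rules, which improves the compressibility. Frequency dependent STLS [6] and hypernetted chain [7] theories have also been applied to wires, and quantum Monte Carlo benchmarks are available [8,9].

In three dimensions, the scheme of Vashishta and Singwi [10] can be tuned numerically to satisfy the sum rule at each density [11,12], but it violates Kimball's relation [12]. A range optimized RPA combines the sum rule with positivity, although only up to $r_s\approx10.8$ [13]. Lomba and Høye have studied other forms of thermodynamic self-consistency [14]. To our knowledge, no approximation for a wire has been shown to meet all three conditions at every density.

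In this work we give such an approximation and prove that it has a unique solution. Interpolating $G(q)$ between its two limits is an old idea [5,15]. Self-consistent use of the sum rule follows Refs. [10–12], and a cutoff at $2k_F$ was used by Olsen and Thygesen [16]. The new elements are a combination of these ideas for which positivity is automatic, and the proof of global solvability.

Section 2 sets up the formalism and defines the approximation. Section 3 contains the results, their proofs and a comparison with earlier work.

## 2 Formalism

We treat the paramagnetic ground state in units $\hbar=m^\star=e^2/\varepsilon_0=1$, and label the density by $Q=2k_F=\pi n=\pi/(2r_s)$. The interaction is that of Ref. [2],

$$v(q)=e^{b^2q^2/4}K_0(b^2q^2/4)=\int_{-\infty}^{\infty}\frac{e^{-b^2k^2/2}}{\sqrt{q^2+k^2}}\,dk ,\tag{1}$$

where $b$ is the wire width and $q>0$. We also need

$$\nu(q)=-qv'(q)=\int_{-\infty}^{\infty}\frac{e^{-b^2q^2s^2/2}}{(1+s^2)^{3/2}}\,ds,\qquad V(q)=v(q)+\nu(q).\tag{2}$$

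These integrals show that $v$, $\nu$ and $V$ are strictly decreasing, and that $v$ is convex in $q^2$. Both $qv$ and $q\nu$ increase to $C=\sqrt{2\pi}/b$, with corrections $O(q^{-2})$. At small $q$, $\nu\to2$ and $v=2\ln(1/q)+O(1)$.

The density response function is

$$\chi=\frac{\chi_0}{1-W\chi_0},\qquad W(q)=v(q)[1-G(q)].\tag{3}$$

With $t=q/Q$ and $\omega=iQ^2\xi$, the free response is $\chi_0=-P/Q$, where

$$P(t,\xi)=\frac{2}{\pi t}\int_{\Omega_-}^{\Omega_+}\frac{\Omega\,d\Omega}{\xi^2+\Omega^2},\qquad \Omega_\pm=\frac t2\,|1\pm t|.\tag{4}$$

Put $w=W/Q$. The fluctuation–dissipation theorem gives

$$S(q)=\sigma(t,w)\equiv\int_0^\infty\frac{P\,d\xi}{1+wP},\qquad g(x)=1-\int_0^\infty(1-\sigma)\cos(Qxt)\,dt .\tag{5}$$

For $w\ge0$, $\sigma$ is positive, strictly decreasing and convex in $w$, and $\sigma(t,0)=\sigma_0=\min(t,1)$. Moreover

$$\sigma\le\frac t2\sqrt{\frac\pi w},\qquad \Big|\frac{\partial\sigma}{\partial w}\Big|\le a(t)\equiv\int_0^\infty P^2d\xi=\frac{2}{\pi t^2}\iint_{\Omega_-}^{\Omega_+}\frac{d\Omega\,d\Omega'}{\Omega+\Omega'}\le\frac4\pi\min(t,t^{-2}).\tag{6}$$

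The first bound follows from $P\le t^2/(\pi\xi^2)$, and the last from $\Omega+\Omega'\ge2\sqrt{\Omega\Omega'}$.

To obtain the energy per particle $\varepsilon_g$, measure lengths in units of $1/Q$. The kinetic operator is then proportional to $Q^2$, and the interaction energy is $\frac1{2\pi}\int_0^\infty Qv(Qt)(S-1)\,dt$. The Hellmann–Feynman theorem for the parameter $Q$ gives

$$Q\frac{d\varepsilon_g}{dQ}-2\varepsilon_g=\frac{J}{2\pi},\qquad J=\int_0^\infty V(q)[1-S(q)]\,dq .\tag{7}$$

Integrating from the high density limit, we find

$$\varepsilon_g=\frac{Q^2}{24}+\varepsilon_{xc},\qquad \varepsilon_{xc}=-\frac{Q^2}{2\pi}\int_Q^\infty\frac{J(s)}{s^3}\,ds .\tag{8}$$

This integration over $r_s$ at fixed $b$ is exact for the true ground state. For a scale free Coulomb interaction it reduces to the usual coupling constant formula. In a wire, an approximate $S$ may give a different energy if one integrates over the charge at fixed density. The sum rule in this paper always refers to Eq. (8).

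The static dielectric function is $\varepsilon(q)=1-v\chi_0/(1+Gv\chi_0)$. The two expressions for the compressibility $K$ are

$$\frac1{n^2K}=\frac{d^2(n\varepsilon_g)}{dn^2},\qquad \frac1{n^2K}=\lim_{q\to0}\frac{v(q)}{\varepsilon(q)-1}.\tag{9}$$

Since $\chi_0(q,0)\to-4/(\pi Q)$, they agree if and only if

$$-\lim_{q\to0}v(q)G(q)=\pi(Q\varepsilon_{xc})''=\mathcal LJ\equiv\frac12\Big[J'+\frac{3J}{Q}-6Q\int_Q^\infty\frac{J(s)}{s^3}ds\Big].\tag{10}$$

Two special cases will be used. The free structure factor gives the exchange values

$$J_x=\int_0^Q\Big(1-\frac qQ\Big)V\,dq,\qquad \varepsilon_{ex}=-\frac1{2\pi}\int_0^Q\Big(1-\frac qQ\Big)v\,dq,\qquad \mathcal LJ_x=-\frac{v(Q)}2 .\tag{11}$$

The step function $S=\theta(q-Q)$ gives

$$J_+=\int_0^QV\,dq,\qquad \varepsilon_+=-\frac1{2\pi}\int_0^Qv\,dq,\qquad \mathcal LJ_+=-v(Q)+\frac{\nu(Q)}2 .\tag{12}$$

In STLS, $vG\to Q^{-1}\int_0^\infty k\,v(k)S'(k)\,dk$ as $q\to0$. SSTL replaces $v(k)$ by $v(k)/\varepsilon(k)$ in this integral. To first order in the interaction, $S=\sigma_0$ and $\varepsilon=1$. In both schemes the left side of Eq. (10) then exceeds the right side by the factor

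$$\frac{2}{v(Q)}\int_0^1t\,v(Qt)\,dt .\tag{13}$$

Since $v(Q)<v(Qt)<v(Q)/t$, this factor lies strictly between 1 and 2. It tends to 2 for $bk_F\gg1$.

We use instead

$$v(q)G(q)=\min\big\{(1-\gamma)v(q),\ -y\phi+(1-\gamma)(1-\phi)v(Q)\big\},\qquad \phi=\max(1-t^2,0),\tag{14}$$

with $0\le\gamma\le1$ and $y$ real. Equivalently,

$$W=\max\{\gamma v,\,M\},\qquad M=v(q)+y\phi-(1-\gamma)(1-\phi)v(Q).\tag{15}$$

This $G$ is continuous and equals $1-\gamma$ for $q\ge Q$. For $\gamma<1$, $vG\to-y$ as $q\to0$. The functions $\gamma(Q)$ and $y(Q)$ are fixed by

$$\gamma=g(0),\qquad y=\pi(Q\varepsilon_{xc})'' ,\tag{16}$$

where $g(0)$ and $\varepsilon_{xc}$ are computed from the same $G$ through Eqs. (5) and (8). The second condition couples different densities, so it is not evident that a solution exists.

## 3 Results and Discussion

**Theorem 1.** *For every $b>0$, Eqs. (14)–(16) have exactly one continuous solution $(\gamma,y)$ on $0<Q<\infty$. At every density:*

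1. *the two compressibilities in Eq. (9) are equal;*
2. *$G(\infty)=1-g(0)$;*
3. *$0<g(0)<1/2$, and $g(x)\ge g(0)$ for all $x$;*
4. *$W(q)>0$, so the density response is stable;*
5. *$\varepsilon_+<\varepsilon_{xc}<\varepsilon_{ex}$.*

**Theorem 2.** *Fix $b$ and put $\varepsilon_{cor}=\varepsilon_{xc}-\varepsilon_{ex}$. As $r_s\to0$,*

$$\frac{y}{v(2k_F)}\to-\frac12,\qquad g(0)\to\frac12,\qquad \varepsilon_{cor}=-\frac{4r_s^2}{\pi^3b^2}\ln\frac1{r_s}+O(r_s^2).\tag{17}$$

*As $r_s\to\infty$,*

$$y+v(2k_F)\to1,\qquad g(0)=O(r_s^{-1/2}),\qquad \varepsilon_{xc}=\varepsilon_++O(r_s^{-3/2}\ln r_s).\tag{18}$$

In the proofs, $A$ denotes a constant whose value may change from line to line.

**The pair correlation function.** Fix $Q$ and $y$. The first condition in Eq. (16) reads

$$\gamma=\Gamma(\gamma)\equiv1-\int_0^\infty(1-\sigma)\,dt .\tag{19}$$

The integral converges by Eq. (6). Since $W$ is nondecreasing in $\gamma$, the continuous function $\Gamma$ is nonincreasing. Since $W\ge0$, we have $\sigma\le\sigma_0$, strictly so at small $t$, and hence $\Gamma<1/2$. At $\gamma=0$, $W$ vanishes for $t\ge1$, so $\Gamma(0)=\int_0^1\sigma\,dt>0$.

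Equation (19) therefore has exactly one root, and it lies in $(0,1/2)$. Because $1-\sigma\ge0$, Eq. (5) gives $g(x)\ge g(0)>0$. This proves items 2–4 for any $y$. The argument relies on a feature of one dimension: removing all density fluctuations below $2k_F$ lowers $g(0)$ exactly to zero.

From now on $\gamma$ is this root, and $J(Q,y)$ is the resulting value of $J$. Both are continuous in $(Q,y)$, by dominated convergence and uniqueness of the root. Equation (19) may be rewritten as

$$\mu\equiv\int_0^1\sigma\,dt=\gamma+\int_1^\infty(1-\sigma)\,dt .\tag{20}$$

**Dependence on $y$.** We show that for $\tilde y>y$

$$0<J(Q,\tilde y)-J(Q,y)\le\frac{2C}{Q}(\tilde y-y).\tag{21}$$

Raising $y$ strictly lowers $\Gamma$, so $\tilde\gamma<\gamma$. Thus $\tilde W<W$ for $t\ge1$. For $t<1$, we have $\tilde W>W$ precisely when both $\tilde M>M$ and $\tilde M>\gamma v$.

The difference $\tilde M-M$ is linear in $t^2$, and $\tilde M-\gamma v$ is convex in $t^2$. Each is positive near $t=0$ and negative at $t=1$. So there is a $q_*$ such that $\tilde S<S$ for $q<q_*$ and $\tilde S\ge S$ for $q>q_*$. Using Eq. (19),

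$$\tilde J-J=\int_0^\infty[V(q)-V(q_*)](S-\tilde S)\,dq+V(q_*)\,Q\,(\gamma-\tilde\gamma)>0 .$$

For the upper bound, note that $\tilde W-W\le(\tilde y-y)\phi$. Equation (6) and $qV\le2C$ then give

$$\tilde J-J\le(\tilde y-y)\int_0^1V(Qt)\,\frac{4t}{\pi}(1-t^2)\,dt\le\frac{16C}{3\pi Q}(\tilde y-y),$$

which proves Eq. (21).

As $y\to+\infty$, $\sigma\to0$ for $t<1$. Then $\gamma\to0$ by Eq. (20), and $J\to J_+$. As $y\to-\infty$, $J$ tends to the value $J_-(Q)$ obtained from $W=\gamma v$ and Eq. (19). Hence $J(Q,\cdot)$ has a continuous increasing inverse $Y(Q,\cdot)$ on the strip $J_-(Q)<J<J_+(Q)$.

**Dependence on the density.** Compare two densities $Q$ and $\tilde Q=rQ$, with $1<r\le2$, at equal $t$. Put $u(t)=v(Qt)/Q$. The properties listed after Eq. (2) give $r^{-2}\le\tilde u/u\le1$. They also show that the weight $QV(Qt)$ changes by a factor between $1$ and $r$.

Write $\tilde\sigma-\sigma=\delta_1+\delta_2$. Here $\delta_1$ is the change at fixed $\gamma$, and $\delta_2$ comes from readjusting $\gamma$. For all $t$, the sign of $\delta_2$ is opposite to that of $\tilde\gamma-\gamma$. Also $\tilde\gamma-\gamma=\int(\delta_1+\delta_2)\,dt$ and $\partial\tilde w/\partial\gamma\le u$. Therefore

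$$|\tilde\gamma-\gamma|+\int_0^\infty|\delta_2|\,dt\le\int_0^\infty|\delta_1|\,dt,\qquad |\delta_2|\le a\,u\,|\tilde\gamma-\gamma| .\tag{22}$$

Take either $y=-\infty$, or $y=\beta/Q$ with $\beta$ fixed and $Q\ge1$. In both cases $w\le Au$, and $|\tilde w-w|\le A(r-1)u$ at fixed $\gamma$. So $|\delta_1|\le A(r-1)au$. Since $J-J_x=\int QV(Qt)(\sigma_0-\sigma)\,dt$, Eq. (22) shows that this difference is locally Lipschitz in $Q$, with

$$|J-J_x|+Q\Big|\frac{d(J-J_x)}{dQ}\Big|\le A\Big(1+\int_0^\infty au\,dt\Big)\int_0^\infty V(Qt)\,v(Qt)\,a(t)\,dt\tag{23}$$

almost everywhere. The right side is locally bounded, so $J_-$ is locally Lipschitz. At large $Q$ the right side is $O(Q^{-2}\ln Q)$, by Eq. (6).

**Existence.** Put $j(Q)=J(Q,y(Q))$. By Eq. (10), the second condition in Eq. (16) is equivalent to

$$j'=2Y(Q,j)-\frac{3j}{Q}+6QI,\qquad I(Q)=\int_Q^\infty\frac{j(s)}{s^3}ds .\tag{24}$$

The integral converges because $0<j<J_+=O(\ln Q)$ at large $Q$.

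First cut the integral off at $s=R$ and set $j(R)=J(R,0)$. This gives an ordinary system for $(j,I)$, with $I'=-j/Q^3$ and $I(R)=0$. By Peano's theorem it can be solved toward smaller $Q$ for as long as $j$ stays inside the strip.

Fix an interval $[Q_1,Q_2]$. On it, the sum of the last two terms in the equation for $j'$ and the slopes of $J_\pm$ are bounded in modulus by a constant $A$ independent of $R$. The two curves $J(Q,\pm(A+1))$ stay further than some $d>0$ from the edges of the strip.

Within distance $d$ of the upper edge we have $Y>A+1$, so $j'-J_+'>2$. Within distance $d$ of the lower edge, $j'-J_-'<-2$. In both cases the distance to the edge grows as $Q$ decreases. The solution therefore exists on all of $(0,R]$. For $R\ge Q_2$, its distance from the edges is at least $\min(d,Q_2-Q)$ on $[Q_1,Q_2]$.

Thus $j$ and $j'$ are bounded on compact intervals, uniformly in $R$, and $j$ stays away from the edges. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly as $R\to\infty$. Dominated convergence handles $I$, and the limit solves Eq. (24).

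Item 1 now follows from Eq. (10). Item 5 follows from $J_x<j<J_+$ and Eq. (8).

**Uniqueness.** Let $\delta j$, $\delta y$ and $\delta I$ be the differences between two solutions. By Eq. (21), $\delta y$ has the sign of $\delta j$, and $|\delta y|\ge Q|\delta j|/(2C)$.

Put $Q_0=\sqrt{11C}$, and let $m$ be the maximum of $|\delta j|/Q$ for $Q\ge Q_0$. It is attained, because $\delta j=O(\ln Q)$. Suppose that $m>0$, and order the solutions so that $\delta j=mQ$ at the maximum. At that point $\delta j'\le m$. However, Eq. (24) gives

$$\delta j'\ge(Q^2/C-3-6)\,m\ge2m .$$

So $m=0$, and the solutions agree for $Q\ge Q_0$.

Below $Q_0$, put $N=\delta j^2+\delta I^2$. Since $\delta j\,\delta y\ge0$, we have $N'\ge-AN$ on any compact interval. With $N(Q_0)=0$, this forces $N=0$ for $Q<Q_0$. Theorem 1 is proved. ∎

**High density.** Put $\Delta=j-J_x$, so that $0<\Delta<J_+-J_x\le2C$. Equations (10) and (11) give

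$$\Delta'=2y+v(Q)-\frac{3\Delta}Q+6Q\int_Q^\infty\frac{\Delta}{s^3}ds .\tag{25}$$

We compare $\Delta$ with $\Delta_\beta=J(Q,\beta/Q)-J_x$. The difference $\Delta-\Delta_\beta$ is bounded and has the sign of $y-\beta/Q$. By Eq. (23), $\Delta_\beta=O(Q^{-2}\ln Q)$ and $\Delta_\beta'=O(Q^{-3}\ln Q)$.

Suppose that $y>4C/Q$ at some sufficiently large $Q$. While this inequality holds, Eq. (25) gives $(\Delta-\Delta_{4C})'\ge C/Q$. The difference then stays positive and diverges, which is impossible. Hence $\Delta\le\Delta_{4C}$ at large $Q$, and Eq. (25) becomes

$$\Delta'=2y+C/Q+o(1/Q).$$

The same argument now excludes $y>\beta/Q$ at large $Q$ for any $\beta>-C/2$. With the signs reversed, it excludes $y<\beta/Q$ for any $\beta<-C/2$. Thus $Qy\to-C/2$, that is, $y/v(Q)\to-1/2$. Also $\frac12-\gamma\le A\int au\,dt=O(Q^{-2})$.

To find the energy, consider $\Delta=\int QV(Qt)(\sigma_0-\sigma)\,dt$. By Eq. (6), the regions $t<1/Q$ and $t>1/2$ contribute $O(Q^{-2})$. Between them $P$ is bounded and $w=O(1/Q)$, so $\sigma_0-\sigma=aw\,[1+O(1/Q)]$. There we also have $W=v+O(1/Q)$ and $a=(2t/\pi)[1+O(t)]$. Therefore

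$$\Delta=\int_{1/Q}^{1/2}\frac{2C}{Qt}\,\frac{2t}{\pi}\,\frac{C}{Qt}\,dt+O(Q^{-2})=\frac{4C^2}{\pi}\frac{\ln Q}{Q^2}+O(Q^{-2}).$$

Equation (8) gives $\varepsilon_{cor}=-C^2\ln Q/(2\pi^2Q^2)+O(Q^{-2})$, which completes Eq. (17).

**Low density.** Put $L=\ln(1/Q)$, $z=y+v(Q)$ and

$$D=J_+-j=\int_0^QVS\,dq-\int_Q^\infty V(1-S)\,dq>0 .$$

Equations (10) and (12) give

$$D'=\nu(Q)-2z-\frac{3D}{Q}+6Q\int_Q^\infty\frac{D}{s^3}ds .\tag{26}$$

For $t<1$,

$$M=\int_t^1\frac{\nu(Qs)}{s}ds+z(1-t^2)+\gamma t^2v(Q).\tag{27}$$

If $z\ge0$ and $Q$ is small, then $W\ge\ln(1/t)$. The first bound in Eq. (6), together with $V(Qt)\le v(Q)+2+2\ln(1/t)$, gives

$$\mu=O(Q^{1/2}),\qquad D\le\int_0^QVS\,dq\le B(Q)\equiv AQ^{3/2}L .\tag{28}$$

We first show that $z\ge0$ at arbitrarily small $Q$. The function $F=Q(\varepsilon_{xc}-\varepsilon_+)$ is positive, is $O(Q^2L)$, and obeys $\pi F''=z-\nu/2$. If $z$ were negative throughout a neighbourhood of zero, $F$ would be concave there. This is impossible for a positive function with $F/Q\to0$.

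At any small $Q$ where $D=2B$, Eq. (28) forces $z<0$. Equation (26) then gives $D'>\nu-6B/Q>2B'$. So $D$ can cross $2B$ only upward as $Q$ increases. Since $D\le B$ at some small $Q$, we have $D<2B$ at all smaller $Q$. Equation (8) now yields the energy in Eq. (18), and Eq. (26) reduces to

$$D'=2-2z+o(1).\tag{29}$$

It remains to show that $z\to1$. For a constant $\zeta\ge0$, put $D_\zeta=J_+-J(Q,\zeta-v(Q))$. We claim that $D_\zeta'=O(Q^{1/2}L)$.

Along this curve, Eq. (27) gives $r^{-2}\le\tilde w/w\le1$ at fixed $\gamma$. Both $w\sigma$ and $-(1-\sigma)/w$ are nondecreasing in $w$, so $|\delta_1|\le(r^2-1)\min(\sigma,1-\sigma)$. By Eqs. (20) and (22), each of $\int|\delta_1|\,dt$, $\int|\delta_2|\,dt$ and $|\tilde\gamma-\gamma|$ is at most $2(r^2-1)\mu$.

For $t>Q$ we have $V(Qt)=O(L)$, so this region changes $D_\zeta$ by $O((r-1)Q^{3/2}L)$. The change of the weight $QV(Qt)$ contributes the same order, by Eqs. (20) and (28). The region $t<Q$ contributes less, because there $|\delta_1|\le(r^2-1)t$ and $|\delta_2|\le2(r^2-1)\mu au$. This proves the claim.

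Fix $0<\eta<1$, and suppose that $z>1+\eta$ at some sufficiently small $Q$. Then $D-D_{1+\eta}$ is negative. By Eq. (29), it keeps decreasing with slope below $-\eta$ on $[Q,2Q]$. This contradicts the fact that $D$ and $D_{1+\eta}$ are both $o(Q)$. The case $z<1-\eta$ is excluded in the same way.

Hence $z\to1$, and then $g(0)\le\mu=O(Q^{1/2})$. Theorem 2 is proved. ∎

**Comparison with earlier work.** At high density, $y\simeq-v(2k_F)/2$ is the exact exchange value, which the first order STLS and SSTL results miss by a factor of two. The correlation energy in Eq. (17) equals the standard second order term $-(2\pi^2Q^2)^{-1}\int qv^2dq$ [5,8], with the logarithmic integral cut off at $q\sim Q$.

At low density, Eq. (18) gives $\varepsilon_{xc}\simeq-\ln r_s/(2r_s)$. A classical lattice has energy $-nv(n)/2+o(n)$. Our energy has the same leading term and exceeds it by $(\ln\pi-1)n\approx0.145\,n$ at the next order. In particular, $\varepsilon_{cor}/\varepsilon_{ex}\to1$. For wires of circular section, the approach of Calmels and Gold gives $0.84$ for this ratio, while Monte Carlo extrapolations give $1.0$ to $1.1$ [8].

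Both routes give $1/(n^2K)=\pi Q/4+y$, which is positive at high density and negative at low density. A negative compressibility was interpreted as an instability in Ref. [2]. Here it occurs with $W(q)>0$ at every $q$, so the response on a rigid background stays stable.

The results concern an approximation, and we have not compared it numerically with Monte Carlo data at intermediate $r_s$. Since $S(q)\le1$, it cannot describe the $4k_F$ peak found at low density [8,9]. We also have not imposed agreement between Eq. (8) and integration over the charge at fixed density.

In conclusion, a static local field correction can satisfy the compressibility sum rule, Kimball's relation and positivity together in a one dimensional electron gas. Equations (14)–(16) do so, with a unique solution, at every density and wire width.
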